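\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{defns}[equation]{Definitions}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\len}{length}
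\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Orbifold lens spaces and fake weighted projective spaces]
{The integral homology of orbifold lens spaces\\ and fake weighted
projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bredon homology, fake weighted projective space, orbifold lens
space, Thom isomorphism, toric orbifold, valuated matroid}
\subjclass[2020]{Primary 57R18; secondary 14M25, 55N91, 05B35}

\begin{abstract}
For any finite subgroup $G$ of the torus $T^n$, we determine the integral
homology groups of the orbifold lens space $S^{2n-1}/G$, and of every fake
weighted projective space $\bP(\chi)/G$. Kawasaki's calculations of 1973
cover cyclic $G$ in the first case, and trivial $G$ in the second. The
number of cyclic summands of each prime power order is given by a counting
formula, whose only input is the list of orders of the isotropy groups.
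The same formula computes the Bredon homology and cohomology, with constant
integral coefficients, of every complex representation sphere of every
finite abelian group. We also show that Thom classes embed the homology of
$S^{2n-1}/G$, up to regrading, as a direct summand in the cohomology of the
quotient groups of $G$; so its torsion is annihilated by the exponent of
$G$. The proofs rest on a basis theorem for $p$-adic lattices spanned by
minors.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Toric orbifolds are modelled locally on quotients $\bC^n/G$ by finite
subgroups of the torus, whose links $S^{2n-1}/G$ are known as
\emph{orbifold lens spaces}. The simplest compact examples are the
\emph{fake weighted projective spaces} $\bP(\chi)/G$. Rationally, these two
families cannot be told from spheres and complex projective spaces, so the
interest of their homology lies in its torsion. Our purpose is to compute
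that torsion in every dimension, for every $G$, and at every prime. It
turns out to depend only on the orders of the isotropy groups, or, in toric
language, on the multiplicities of the cones. The same argument yields the
integral Bredon homology of all complex representation spheres of finite
abelian groups.

The subject begins with Kawasaki \cite{kaw}, who treated weighted projective
spaces, and lens spaces with cyclic $G$; see also Willson \cite{wil}.
Bahri, Franz and Ray \cite{bfr} recast his calculation for $\bP(\chi)$ prime
by prime, by means of Thom isomorphisms and coordinatewise power maps, and
their work is our point of departure. Much less has been known when $G$ is
not cyclic. Swartz \cite{swa} expressed the mod $p$ homology for elementary
abelian $p$-groups by a Tutte polynomial, Hughes and Swartz \cite{husw} gave
an integral analogue for connected tori, and Hughes's thesis \cite{hug}
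gives an algorithm for the mod $p$ homology when $G$ is finite abelian.
Orbifold lens spaces are the building blocks of \cite{bss} and \cite{bnss},
where hypotheses are imposed so that their torsion may be avoided. For
compact toric orbifolds, groups of small dimension or codimension are
computed in \cite{jor} and \cite{kmz}. On the equivariant side, the homology
of representation spheres is known for cyclic groups \cite{bade},
\cite{duha}, \cite{zha}, and with mod $p$ coefficients for elementary
abelian groups \cite{hokr}, \cite{hasc}; geometric fixed points are treated
in \cite{skr}. We know of no earlier determination of the integral groups
for arbitrary finite abelian $G$, in any of these settings.

The material is arranged as follows.

Section \ref{ols} introduces a family of groups that contains both the
homology of orbifold lens spaces and the Bredon homology of representation
spheres. The main result, Theorem \ref{main}, describes them by counting
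\emph{exposed} subsets of the coordinates. It is evaluated in closed form
for groups in general position.

Section \ref{thom} contains the topology. Iterated Thom isomorphisms provide
a spectral sequence that starts from the Koszul complex of an explicit
module of polynomials, and power maps provide homomorphisms to the
cohomology of the quotients of $G$.

Section \ref{det} is independent of the others. Theorem \ref{visible}
identifies a basis for any lattice spanned by the maximal minors of a matrix
whose columns are constant vectors times linear forms. Consequently,
membership of such a lattice may be tested pointwise. Section \ref{kos}
deduces the structure of the associated Koszul cycles.

Section \ref{detect} proves Theorem \ref{split}, which states that the
homomorphisms of Section \ref{thom} are jointly split injective. The
spectral sequence therefore collapses with no extension problems, even at
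small primes. Section \ref{hore} counts the basis elements of Section
\ref{det}, and completes the proof of Theorem \ref{main}.

Finally, Section \ref{fake} turns to fake weighted projective spaces. Theorem
\ref{fwps} gives their homology groups, and Proposition \ref{ring}
identifies their cohomology rings modulo torsion with those of iterated Thom
spaces. Cup products involving torsion classes are not determined here.

We write $T$ for the group of unimodular complex numbers, and $C_a<T$ for its
subgroup of order $a$. The torus $T^n$ acts coordinatewise on $V=\bC^n$,
whose unit sphere is $S(V)$ and whose one-point compactification is $S^V$.
A subset $J$ of $[n]=\{1,\dots,n\}$ determines a coordinate subspace $V_J$
and a subtorus $T^J$, and $r(J)$ denotes $\sum_{i\in J}r_i$ for any
$r\in\bR^n$. Coefficients are integral unless otherwise stated, and
$\binom{a}{b}$ is zero unless $0\leq b\leq a$. A prime $p$ is fixed. For
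$c\geq1$, the number of summands $\bZ/p^a$ with $a\geq c$ in the primary
decomposition of a finitely generated abelian group is written $\nu_c(-)$.
As $p$ and $c$ vary, these numbers determine its torsion subgroup.

\section{Orbifold lens spaces}\label{ols}

In this section the groups to be computed are defined, and the answer is
stated.

For any finite subgroup $G<T^n$, let $G_J=G\cap T^J$, and let $G^J$ be the
image of $G$ under projection onto $T^J$. If $I$ and $J$ are complementary,
then $G_I$ is the isotropy group of a general point of $V_J$, and
$|G|=|G_I|\,|G^J|$. The orbifold lens space $S(V)/G$ is denoted by $\bL(G)$;
its unreduced suspension is $S^V/G$.

\begin{defn}
For any subgroup $A\leq G$, the group $\cH_m(G,A)$ is the $m$th homology
group of the $G$-invariant reduced cellular chains of the $G$-complex $S^V/A$.
\end{defn}
This is reduced Bredon homology with coefficients in the constant Mackey
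functor $\underline{\bZ}$, and the extreme cases are
\begin{equation}\label{extreme}
\cH_m(G,G)\;\cong\;\widetilde H_{m-1}(\bL(G))\quad\text{and}\quad
\cH_m(G,1)\;=\;\widetilde H^G_m(S^V;\underline{\bZ})\,.
\end{equation}
The former also determines the Bredon cohomology
$\widetilde H_G^*(S^V;\underline{\bZ})=\widetilde H^*(S^V/G)$. Any complex
representation of a finite abelian group is diagonalisable, and its kernel
has no effect on these groups; so all such representations are included.

Let $v_G(J)$ be the exponent of $p$ in $|G^J|$. In order to break ties, put
$\xi_i=(1+2^{-i})/(n+1)$. The numbers $\xi(J)$ are distinct, lie in $[0,1)$,
and satisfy $\xi(J)<\xi(J')$ whenever $|J|<|J'|$.

\begin{defns}\label{exposed}
Let $A\leq G$, let $1\leq j\leq n$, and let $c\geq1$.
\begin{enumerate}
\item[\bf 1.]
The set $\varGamma_j\subset\bR^n$ consists of those $r$ for which every
$i\in[n]$ lies in some subset that maximises $v_G(J)-r(J)$ subject to
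$|J|\leq j$.
\item[\bf 2.]
Write $\omega_r(J)=v_A(J)-r(J)+\xi(J)$. A subset $B\subseteq[n]$ is
\emph{$(j,c)$-exposed} if there exists $r\in\varGamma_j$ such that
\begin{align*}
\omega_r(B)&>\omega_r(J)&&\text{whenever $|J|=|B|$ and $J\neq B$, and}\\
\omega_r(B)&>\omega_r(J)+c-1&&\text{whenever $|J|>|B|$.}
\end{align*}
\item[\bf 3.]
The number of $(j,c)$-exposed subsets of cardinality $k$ is $b(k,j,c)$. Also
$b(k,0,c)=0$, and $\beta(k,j,c)=b(k,j,c)-b(k,j-1,c)$.
\end{enumerate}
\end{defns}
Whether $B$ is exposed is a finite question about linear inequalities.
Functions such as $v_G$ are studied by Fink and Moci \cite{fimo}, who relate
them to valuated matroids, and $\varGamma_j$ is an affine version of a
tropical linear space \cite{spe}.

\begin{thm}\label{main}
For any finite subgroups $A\leq G<T^n$, the group $\cH_{2n}(G,A)$ is
infinite cyclic, and $\cH_m(G,A)$ is finite for $m\neq2n$. For every $m$,
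every prime $p$, and every $c\geq1$,
\[
\nu_c\big(\cH_m(G,A)\big)\;=\;
\sum_{k=0}^{n-1}\,\sum_{j=1}^n\binom{j-1}{2k-m}\,\beta(k,j,c)\,.
\]
Moreover, each $\beta(k,j,c)$ is non-negative.
\end{thm}
The proof is completed in Section \ref{hore}. An affine toric variety with a
simplicial cone of full dimension is $V/G$, where $G$ is the quotient of the
lattice by the span of the primitive ray generators. The orders $|G_I|$ are
then the multiplicities of the faces.

\begin{cor}\label{mult}
The integral homology of the link of a simplicial toric singularity is
determined by the multiplicities of the faces of its cone.
\end{cor}

\begin{exa}\label{uniform}
Suppose that $A=G$, and that $v_G(J)=a_1+\dots+a_{|J|}$ for some integers
$a_1\geq\dots\geq a_n\geq0$. If $p\geq n$, every such sequence is realised by
dividing the rows of a Vandermonde matrix by the $p^{a_l}$. Fix $k<n$, and
let $\rho\leq k$ be the number of indices $l\leq j$ for which
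$a_l\geq a_{k+1}+c$.

Suppose that $r\in\varGamma_j$ exposes a $k$-subset $B$, and put
$t=\max_ir_i$. Some maximising set, of cardinality $s\leq j$, contains an
index at which $r_i=t$. So $t\leq a_s$, and at most $s-1$ coordinates are less
than $t$. Adjoining an element to $B$ shows that $t>a_{k+1}+c-1$, whence
$s\leq\rho$. Since $B$ indexes the $k$ smallest values of $r_i-\xi_i$, it
contains $\{1,\dots,k-\rho+1\}$. Conversely, if $\rho\geq1$ then any such $B$
is exposed, by taking $r_i$ very negative on its other $\rho-1$ elements and
equal to $a_\rho$ elsewhere. Thus $b(k,j,c)=\binom{n-k+\rho-1}{\rho-1}$.
For $m<2n$, the $p$-primary part of $\widetilde H_{m-1}(\bL(G))$ is therefore
\[
\bigoplus_{1\leq j\leq k<n}\big(\bZ/p^{\,a_j-a_{k+1}}\big)
^{\binom{n-k+j-2}{j-1}\binom{j-1}{2k-m}}\,.
\]
\end{exa}

\section{Thom isomorphisms and power maps}\label{thom}

The first task is to replace $\cH_*(G,A)$ by an algebraic approximation, and
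to compare it with group cohomology.

For any finite $K<T^n$, let $N_K\subset\bQ^n$ be its inverse image under the
exponential map $\bR^n\to\bR^n/\bZ^n=T^n$. The dual lattice $M_K$ consists
of the characters that are trivial on $K$, regarded as linear forms in the
coordinates $x_1,\dots,x_n$. Then
\[
S_K\;=\;\Sym(M_K)\;=\;H^*(B(T^n/K))
\]
is a subring of $\bZ[x_1,\dots,x_n]$. Subscripts $d$ refer to polynomial
degree, which is half the cohomological dimension. Abbreviate $M_G$ to $M$,
and define
\begin{equation}\label{defP}
\mu_I\;=\;|A_I|\prod_{i\in I}x_i\quad\text{and}\quad
P\;=\;\sum_{I\subseteq[n]}S_G\,\mu_I\;\subseteq\;\bZ[x_1,\dots,x_n]\,.
\end{equation}
Up to a common factor, the $\mu_I$ are the equivariant multiplicities
\cite{bri} of the orbit closures in $V/A$.

Any graded $S_G$-module $R$ has a Koszul complex, with differential
\[
\partial\colon\Lambda^iM\otimes R_d\longrightarrow
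\Lambda^{i-1}M\otimes R_{d+1}\,.
\]
Its homology at $\Lambda^iM\otimes R_d$ is denoted by $\Tor_{i,d}(R)$, and is
assigned dimension $2d+i$. For any $K\leq G$, let
$D_K=K^{\{1\}}\times\dots\times K^{\{n\}}$, and let $n_K$ be the index of
$D_K\cap A$ in $D_K$.

\begin{prop}\label{ss}
With coefficients $\bZ/q$, for any $q\geq0$, there are finitely filtered
spectral sequences
\begin{align*}
E_2=H(\Lambda M\otimes P/q)&\;\Longrightarrow\;\cH_{2n-*}(G,A;\bZ/q)\,,\\
E_2=H(\Lambda M\otimes S_K/q)&\;\Longrightarrow\;H^*(G/K;\bZ/q)
\quad\text{for $K\leq G$.}
\end{align*}
There are homomorphisms $\varphi_K\colon\cH_{2n-*}(G,A)\to H^*(G/K)$, defined
compatibly for all $q$, which arise from maps of these spectral sequences.
On $E_2$ they are induced by multiplication $n_K\colon P\to S_K$. The second
spectral sequence collapses when $q>0$.
\end{prop}
\begin{proof}
Let $Q=T^n/G$, and consider $H\bZ$-module spectra $\cF$ with $Q$-action; in
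other words, local systems of chain complexes over $BQ$. Write $\cF_Q^*$ for
the homotopy $\pi_{-*}\cF^{hQ}$ of the homotopy fixed points, which is an
$S_G$-module. In this setting, the Thom isomorphism identifies
$H\bZ\wedge S^W$ with $\Sigma^{2\dim W}H\bZ$, for any complex representation
$W$ of a torus.

A basis $\rho_1,\dots,\rho_n$ of $M$ expresses $Q$ as the product of the unit
circles $S(\rho_i)$. The cofibre sequences
$S(\rho_i)_+\to S^0\to S^{\rho_i}$ then display $\cF\simeq\Map(Q_+,\cF)^{hQ}$
as the total cofibre of an $n$-cube. By iterated Thom isomorphisms, its
vertices are $\Sigma^{-2|I|}\cF^{hQ}$, and its edges multiply by the Euler
classes $\rho_i$. This gives a spectral sequence, natural in $\cF$, whose
$E_1$-term is the Koszul complex of $\cF^*_Q$ and which converges to
$\pi_{-*}\cF$. It is a familiar form of Koszul duality \cite{gkm}. If
$\cF^*_Q$ is torsion free, reduction of $\cF$ modulo $q$ replaces it by
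$\cF^*_Q/q$.

For a based $T^n$-complex $Y$, let $\bZ[Y]$ be the reduced free topological
abelian group on $Y$. By the equivariant Dold--Thom theorem \cite{lim}, the
homotopy of $\bZ[Y]^G$ is the reduced Bredon homology of $Y$, and cofibre
sequences of spaces yield fibre sequences. Regard $\bZ[Y]^G$ as an
$H\bZ$-module with $Q$-action, and put
\[
\cF\;=\;\Sigma^{-2n}\,\bZ[S^V/A]^G.
\]

Raising the $i$th coordinate to the power $|K^{\{i\}}|$ identifies $S^V/D_K$
with a representation sphere of the torus $T^n/K$. The formula
\[
\psi_K[z]\;=\;\sum_{a\in A/(A\cap D_K)}[az]
\]
defines a $T^n$-equivariant homomorphism $\bZ[S^V/A]\to\bZ[S^V/D_K]$.
Composing with the orbit map from $S^V$, whose degree is $|A|$, shows that
$\psi_K$ has degree $n_K$ on fundamental classes. Together with the Thom
isomorphism, $\psi_K$ gives a $T^n/K$-equivariant map $\cF\to H\bZ$. Its
adjoint along $T^n/K\to Q$ is a $Q$-equivariant map
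$\cF\to\cF(K)$, where $\cF(K)=H\bZ^{h(G/K)}$. Since
\[
\pi_{-*}\cF(K)=H^*(G/K)\quad\text{and}\quad\cF(K)^*_Q=S_K\,,
\]
this defines $\varphi_K$ and the map of spectral sequences.

To compute $\cF^*_Q$, build $S^V/A$ by adjoining the subspaces
$Y_J=S^{V_J}/A$ in order of increasing dimension. The successive quotients
are $(T^J/A^J)_+\wedge S^{|J|}$. The group $G$ acts on such a quotient
through $G^J/A^J$, freely away from the basepoint, so orbit sums identify the
corresponding layer of $\Sigma^{2n}\cF$ with
$H\bZ\wedge(T^J/G^J)_+\wedge S^{|J|}$. Let $I$ be the complement of $J$, and
$Q_I$ the image of $T^I$ in $Q$. Then $T^J/G^J=Q/Q_I$, and Poincar\'e duality
for this torus identifies the layer with
$\Sigma^{2|J|}\Map((Q/Q_I)_+,H\bZ)$. It therefore contributes a copy of
$H^*(BQ_I)$ to $\cF^*_Q$, starting in dimension $2|I|$.

Since $Q_I$ is a subtorus, this contribution is a cyclic $S_G$-module, and is
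free abelian and even dimensional. So all connecting homomorphisms vanish,
and $\cF^*_Q$ is free abelian, with Poincar\'e series
\[
\sum_I\big(z/(1-z)\big)^{|I|}\;=\;(1-z)^{-n}
\]
in polynomial degree. It is generated over $S_G$ by the fundamental classes
of the $Y_J$. These lift uniquely to homotopy fixed points, because each
generates the top homotopy group of $\bZ[Y_J]^G$. Now $\psi_1$ carries $[Y_J]$
to $|A|/|A^J|$ times $[S^{V_J}]$, and the Thom isomorphism carries $[S^{V_J}]$
to the Euler class $\prod_{i\in I}x_i$. Hence $\psi_1$ maps $\cF_Q^*$ onto
$P$. It is injective by comparison of ranks, as $P$ contains $S_G$. For
general $K$, the resulting map $P\to S_K$ is $S_G$-linear and takes $1$ to
$n_K$; since $P\otimes\bQ=S_G\otimes\bQ$, it is multiplication by $n_K$.

Finally, choose bases $(y_i)$ for $M_K$ and $(a_iy_i)$ for $M$. Then
$\Lambda M\otimes S_K$ is the tensor product of the complexes
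\begin{equation}\label{periodic}
\bZ\xrightarrow{\;0\;}\bZ\xrightarrow{\;a_i\;}\bZ\xrightarrow{\;0\;}
\bZ\xrightarrow{\;a_i\;}\cdots\,,
\end{equation}
which is the standard cochain complex of $G/K\cong\prod_iC_{a_i}$. For $q>0$,
the $E_2$-term and the abutment have the same finite order in each dimension,
so the second spectral sequence collapses.
\end{proof}

Because $P\otimes\bQ=S_G\otimes\bQ$, the groups $\Tor_{i,d}(P)$ are finite for
$d\geq1$; for $d=0$ they vanish, except that $\Tor_{0,0}(P)=\bZ$. This proves
the first assertion of Theorem \ref{main}.

\section{Determinantal lattices}\label{det}

In order to study $P$ at the prime $p$, it is convenient to enlarge the
scalars.

Let $\cO$ be the ring of Witt vectors of an uncountable perfect field of
characteristic $p$. It is a discrete valuation ring with maximal ideal $p\cO$,
and is faithfully flat over $\bZ_{(p)}$. Let $\bK$ be its field of fractions,
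with $|p|=1/p$, and let $\varOmega$ be a valued extension of $\bK$ in which
every positive real number is an absolute value. The valuation ring of
$\varOmega$ is written $\cO_\varOmega$. Its residue field is infinite, so any
finite collection of linear forms on a free $\cO_\varOmega$-module of finite
rank attain their maximal absolute values simultaneously.

Let $U$ be a finite dimensional $\bK$-vector space of linear forms. A
\emph{point} is a $\bK$-linear map $y\colon U\to\varOmega$, at which
polynomials may be evaluated. For a finitely generated $\cO$-module
$L\subset\Sym^dU$, write $|L|(y)$ for the maximum of $|f(y)|$ over $f\in L$.

\begin{defns}
Let $d\geq1$, and let $(\ell_e,w_e)$ be a family of pairs in $U\times\bK^d$,
indexed by a finite ordered set $E$.
\begin{enumerate}
\item[\bf 1.]
The \emph{minors} of the family are the polynomials
\[
u_I\;=\;\det(w_e:e\in I)\prod_{e\in I}\ell_e\,,
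\]
for $I\subseteq E$ of cardinality $d$. Their $\cO$-span $L$ is a
\emph{determinantal lattice}; it is \emph{full} if it spans $\Sym^dU$.
\item[\bf 2.]
Positive real weights $t_e$ are \emph{admissible} if the products
$t_I=\prod_{e\in I}t_e$ satisfy $t_I<p\,t_{I'}$ for all $d$-subsets $I$
and $I'$.
\item[\bf 3.]
The subset $I$ is \emph{visible} if there is a point $y$ at which $u_I(y)\neq0$
and $t_I|u_I(y)|>t_{I'}|u_{I'}(y)|$ for every $I'\neq I$.
\end{enumerate}
\end{defns}
Every lattice in $U$ is determinantal. Products of determinantal lattices are
determinantal, by forming block sums, and so are their images under any
quotient of $U$.

\begin{thm}\label{visible}
For admissible weights, $I$ is visible if and only if $u_I$ does not lie in
\[
L'\;=\;pL+\sum_{I'\neq I,\ t_{I'}\geq t_I}\cO\,u_{I'}\,.
\]
\end{thm}
\begin{proof}
If $y$ shows $I$ to be visible, then every $pu_{I'}$, and every $u_{I'}$ in the
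displayed sum, has smaller absolute value than $u_I$ at $y$. So $u_I\notin L'$.

Conversely, suppose that $u_I\notin L'$. There is a linear functional $\phi$
on $\Sym^dU$ for which $\phi(L)\subseteq\cO$, $\phi(L')\subseteq p\cO$, and
$|\phi(u_I)|=1$. Extend scalars to $\varOmega$, and multiply each $\ell_e$ by
a scalar of absolute value $t_e$. By admissibility, the rescaled minors satisfy
\begin{equation}\label{separate}
|\phi(u_{I'})|<|\phi(u_I)|\quad\text{for every $I'\neq I$.}
\end{equation}
The vectors $w_i$ with $i\in I$ form a basis, so $w_e=\sum_{i\in I}C_{ie}w_i$.
Adjoin the pairs $(\eta g,w_i)$ to the family, where $i\in I$ and $g$ ranges
over a basis of $U$. The scalar $\eta\neq0$ is chosen so small that
\eqref{separate} persists. For $I'\neq I$, the ratio $u_{I'}/u_I$ is, up to
sign, a minor of positive size of the matrix $(C_{ie}\ell_e/\ell_i)$. It
therefore suffices to find a point at which
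\begin{equation}\label{goal}
|C_{ie}\ell_e(y)|<|\ell_i(y)|\quad\text{for all $i\in I$ and $e\notin I$.}
\end{equation}

For a vector $a=(a_i:i\in I)$ of positive reals, define
\[
\cB(a)=\{y:|C_{ie}\ell_e(y)|\leq a_i\text{ for all $i\in I$, $e\notin I$}\}
\quad\text{and}\quad
\varPsi_i(a)=\max_{y\in\cB(a)}|\ell_i(y)|\,.
\]
The adjoined pairs ensure that $\cB(a)$ is a free $\cO_\varOmega$-module of
finite rank, on which $|\eta g|\leq\min_ia_i$ for every basis element $g$. The
map $\varPsi$ is order preserving and homogeneous of degree one, and hence is
continuous. Each $\varPsi_i(a)$ lies between two fixed positive multiples of
$\min_ia_i$, so $\varPsi/\sum_i\varPsi_i$ maps the open simplex into a compact
convex subset of itself. By Brouwer's theorem, $\varPsi(a)=\rho a$ for some $a$
and some $\rho>0$.

If $\rho>1$, then any point of $\cB(a)$ at which all the $|\ell_i|$ are maximal
satisfies \eqref{goal}.

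Suppose that $\rho\leq1$. Choose $\lambda_i\in\varOmega$ with
$|\lambda_i|=1/a_i$, in such a way that each $\gamma_e=\sum_i\lambda_iC_{ie}$
has absolute value $\max_i|C_{ie}|/a_i$. Then $\cB(a)$ is dual to the
$\cO_\varOmega$-module generated by the $\gamma_e\ell_e$, for $e\notin I$.
Since $|\lambda_i\ell_i|\leq1$ on $\cB(a)$, it follows that
\[
\lambda_i\ell_i=\sum_{e\notin I}\delta_{ei}\gamma_e\ell_e
\quad\text{with}\quad|\delta_{ei}|\leq1\,.
\]
So the non-zero functional $w_i\mapsto\lambda_i$ annihilates each of the $d$
vectors
\[
\ell_iw_i-\sum_{e\notin I}\delta_{ei}\ell_ew_e\,,
\]
and their determinant vanishes identically. Expanding it expresses $u_I$ as an
$\cO_\varOmega$-linear combination of the other minors, which contradicts
\eqref{separate}.
\end{proof}

\begin{cor}\label{test}
For any full determinantal lattice $L$, there is a finite set of non-zero
\emph{test points} such that $f\in\Sym^dU$ lies in $L$ whenever
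$|f(y)|\leq|L|(y)$ at every test point $y$.
\end{cor}
\begin{proof}
Choose admissible weights for which the $t_I$ are distinct. By Theorem
\ref{visible}, the visible minors form the basis of $L/pL$ that is selected
greedily in order of decreasing weight; so they form a basis of $L$. Take one
point $y_I$ to exhibit each visible $I$.

If $f\notin L$, then $p^sf$ lies in $L\setminus pL$ for some $s\geq1$. Expand
it in the basis, and let $I$ have least weight amongst the terms with unit
coefficient. That term strictly dominates all others at $y_I$. Hence
$|p^sf(y_I)|=|u_I(y_I)|>p^{-1}|L|(y_I)$, and $|f(y_I)|>|L|(y_I)$.
\end{proof}

\begin{rem}
The easy half of Theorem \ref{visible} is the principle of tropical
independence, as used in \cite{jepa}, and the appeal to Brouwer's theorem is
borrowed from Perron--Frobenius theory. Over a field, the closest analogue of
Corollary \ref{test} is the surjectivity theorem of Eur, Fink and Larson
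\cite{efl} for sections of nef line bundles on wonderful varieties, which
they prove by degeneration and Frobenius splitting. It suggested the
statement above.
\end{rem}

\section{Koszul cycles}\label{kos}

Corollary \ref{test} is now applied to Koszul complexes. To begin with, $M$
denotes any full $\cO$-lattice in $U$, and $\|y\|$ abbreviates $|M|(y)$. For
$L\subset\Sym^dU$, let $Z_i(L)$ be the kernel of $\partial$ on
$\Lambda^iM\otimes L$.

Given a basis $h_1,\dots,h_s$ of $M$, a superscript $(j)$ indicates the image
obtained by setting $h_{j+1}=\dots=h_s=0$. A \emph{generic} basis is chosen in
the order $h_s,\dots,h_1$, so that the image of $h_j$ avoids countably many
proper subspaces of $M^{(j)}/p$. The subspaces may depend on previous choices,
and are specified in the proofs below. Such bases exist because $\cO/p$ is
uncountable.

The first part of the next result is an analogue of Conca and Herzog's theorem
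\cite{cohe}, that products of ideals of linear forms have linear resolutions.

\begin{prop}\label{linear}
Let $L'\subseteq L$ be full determinantal lattices of degree $d$.
\begin{enumerate}
\item[\bf 1.]
The Koszul complex of $R=\bigoplus_{e\geq0}M^eL$ is exact, except at the terms
$\Lambda^iM\otimes L$.
\item[\bf 2.]
For a generic basis, the numbers $\lambda_j=\len(L^{(j)}/L'^{(j)})$ satisfy
$0=\lambda_0\leq\dots\leq\lambda_s$, and
\[
\len\big(Z_i(L)/Z_i(L')\big)\;=\;
\sum_{j=1}^s\binom{j-1}{i}(\lambda_j-\lambda_{j-1})\,.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Require that $|h_j(y)|=\|y\|$ at the test points of every $(M^eL)^{(j)}$, and
likewise for $L'$. Each point excludes one proper subspace. If $h_jf$ lies in
$(M^{e+1}L)^{(j)}$, then Corollary \ref{test} shows that $f$ lies in
$(M^eL)^{(j)}$. So in the exact sequence
\[
0\longrightarrow C_j\longrightarrow R^{(j)}/h_jR^{(j)}\longrightarrow
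R^{(j-1)}\longrightarrow0\,,
\]
the module $C_j$ is concentrated in degree $d$, where it is the kernel of
$L^{(j)}\to L^{(j-1)}$.

Take Koszul homology with respect to $h_1,\dots,h_{j-1}$. For $C_j$ the result
is $\Lambda\cO^{j-1}\otimes C_j$. For the middle term it is the Koszul
homology of $R^{(j)}$ with respect to $h_1,\dots,h_j$, because $h_j$ is not a
zero divisor. Since $R^{(0)}=0$, induction on $j$ shows that all three are
concentrated in polynomial degree $d$, and proves the first statement. The
connecting homomorphisms raise that degree, and therefore vanish. There remain
exact sequences
\[
0\longrightarrow\Lambda^i\cO^{j-1}\otimes C_j\longrightarrow Z_i(L^{(j)})
\longrightarrow Z_i(L^{(j-1)})\longrightarrow0\,,
\]
which contain those for $L'$. The second statement follows, because the
quotient of $C_j$ by its counterpart for $L'$ has length
$\lambda_j-\lambda_{j-1}$.
\end{proof}

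From here until the end of Section \ref{hore}, the lattices and modules of
Section \ref{thom} are tensored with $\cO$ unless otherwise stated, and $U$ is
spanned by $x_1,\dots,x_n$. This preserves the $p$-primary elementary divisors
of their Koszul homology. For $d\geq1$ and $c\geq0$, define
\begin{equation}\label{defL}
L_{d,c}=p^cP_d+MP_{d-1}\quad\text{and}\quad
\widehat L_{d,c}=p^cP_d+x_0P_{d-1}+\dots+x_0^dP_0\,,
\end{equation}
where $x_0$ is an additional variable. Both are full, and $L_{d,0}=P_d$.

\begin{lem}\label{isdet}
The lattices \eqref{defL} are determinantal. For $L_{d,c}$, the family may be
indexed by a set $E\supset[n]$ so that the following hold.
\begin{enumerate}
\item[\bf 1.]
The \emph{pure} minors, indexed by $I\subseteq[n]$, are unit multiples of
$p^c\mu_I$.
\item[\bf 2.]
For $I\subseteq[n]$ with $|I|<d$, the \emph{mixed} minors whose index sets meet
$[n]$ in $I$ span $M^{d-|I|}\mu_I$.
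\end{enumerate}
\end{lem}
\begin{proof}
Consider any finite family of pairs $(\ell_e,a_e)$, with the $a_e$ in a free
$\cO$-module of finite rank. Let $c_I$ generate the ideal of coordinates of
$\bigwedge_{e\in I}a_e$, and let $\cD_s$ be spanned by the
$c_I\prod_{e\in I}\ell_e$ with $|I|=s$. As $\cO/p$ is infinite, there are
$\cO$-valued linear functionals $\pi_1,\dots,\pi_d$ such that
\[
\det\big(\pi_b(a_e):b\leq|I|,\ e\in I\big)
\]
is a unit multiple of $c_I$ whenever $|I|\leq d$. Put
$w_e=(\pi_1a_e,\dots,\pi_{d-1}a_e,\,p^c\pi_da_e)$. Given a lattice $M'$ of
linear forms, adjoin all pairs that consist of a basis element of $M'$ and a
standard basis vector of $\cO^d$. The minors that use the old indices $I$ span
$p^cc_I\prod_I\ell_e$ if $|I|=d$, and $M'^{\,d-|I|}c_I\prod_I\ell_e$ otherwise.
In the latter case, generators arise by using the last $d-|I|$ standard
vectors. Thus
\[
p^c\cD_d+M'\cD_{d-1}+\dots+M'^{\,d}\cD_0
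\]
is determinantal.

For $L_{d,c}$, take $M'=M$ and the pairs $(x_i,e_i)$, where $e_i\in N_A$ is the
$i$th standard vector. Then $c_I=|A_I|$, this being the index of $\bZ^I$ in its
saturation in $N_A$. For $\widehat L_{d,c}$, work in $N_A\oplus\cO^d$, and
enlarge the initial family by all pairs of basis elements of $M$ and $\cO^d$.
Then $\cD_s=P_s$ for $s\leq d$, and it remains to take $M'=\cO x_0$.
\end{proof}

\begin{prop}\label{cycles}
For $d\geq1$ and $c\geq0$,
\[
Z_i(L_{d,c})\;=\;p^cZ_i(P_d)+\partial(\Lambda^{i+1}M\otimes P_{d-1})\,.
\]
In other words, $Z_i(L_{d,c})$ is the inverse image of $p^c\Tor_{i,d}(P)$ in
$Z_i(P_d)$.
\end{prop}
\begin{proof}
The right-hand side is clearly contained in the left. Let
$z\in Z_i(L_{d,c})$, and put $\widehat M=M\oplus\cO x_0$. Then $x_0z$ is a
cycle with coefficients in $\widehat M\widehat L_{d,c}$, so it is the boundary
of an element of $\Lambda^{i+1}\widehat M\otimes\widehat L_{d,c}$, by
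Proposition \ref{linear}. Write $\bar x_0$ for $x_0$ as an exterior generator.
The total degree in $x_0$ and $\bar x_0$ is preserved by $\partial$, so
\[
x_0z\;=\;\partial(x_0z'+\bar x_0\wedge z'')\;=\;
x_0(\partial z'+z'')-\bar x_0\wedge\partial z''
\]
for some $z'\in\Lambda^{i+1}M\otimes P_{d-1}$ and
$z''\in\Lambda^iM\otimes p^cP_d$. Hence $\partial z''=0$ and
$z=\partial z'+z''$.
\end{proof}

\section{Detection by quotient groups}\label{detect}

The next step is to show that the subgroups of $G$ supply enough inequalities
for Corollary \ref{test} to be applied.

\begin{prop}\label{enough}
Suppose that $f\in P_d$, where $d\geq1$, and that
\[
n_Kf\;\in\;p^c(S_K)_d+M(S_K)_{d-1}
\]
for every $K\leq G$. Then $f$ lies in $L_{d,c}$.
\end{prop}
\begin{proof}
Assume that $d\leq n$, since otherwise $L_{d,c}=P_d$. Let $y\in\varOmega^n$
have no zero coordinate, and consider the norm $\|z\|_y=\max_i|z_i/y_i|$.

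Any two ultrametric norms on $\bQ_p^n$ admit a common orthogonal basis
\cite{goiw}. So there are a basis $g_1,\dots,g_n$ of $M$ and real numbers $s_i$
for which
\[
\|z\|_y\;=\;\max_i\,p^{-s_i}|g_i(z)|\,.
\]
This equation amounts to bounds on the entries of a transition matrix and its
inverse, and therefore remains valid over $\varOmega$. In particular,
$|g_i(y)|\leq p^{s_i}$. Let $\tau_1\geq\dots\geq\tau_n$ be the real numbers that
arise in the same way from $M_A$. The vectors $y_ie_i$ form a basis for the unit
ball of $\|\cdot\|_y$ in $\varOmega^n$. Measuring its exterior powers against
those of $N_A$ shows that
\begin{equation}\label{W}
W_s(y)\;:=\;\max_{|I|=s}|\mu_I(y)|\;=\;p^{\tau_1+\dots+\tau_s}.
\end{equation}

For $0\leq\theta<1$, let $\varDelta(\theta)\subset\bK^n$ be the ball
$\|z\|_y\leq p^\theta$. It is a diagonal lattice, spanned by multiples of the
$e_i$ by powers of $p$. Let $K\leq G$ be the $p$-subgroup for which
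\[
N_K\;=\;N_G\cap(\varDelta(\theta)+\cO^n)\,.
\]
The lattice of $D_K$ is the smallest diagonal lattice containing $N_K$, and so
lies in $\varDelta(\theta)+\cO^n$. Hence $n_K$ divides $p^{w(\theta)}$, where
\[
w(\theta)\;=\;\len\big((\varDelta(\theta)+N_A)/N_A\big)\;=\;
\sum_i\big\lfloor\max(\tau_i,0)+\theta\big\rfloor\,.
\]
Furthermore, $M_K$ lies in the dual $M(\theta)$ of $N_G\cap\varDelta(\theta)$.
The latter has basis $p^{\lfloor\sigma_i+\theta\rfloor}g_i$, where
$\sigma_i=\min(s_i,0)$. The hypothesis therefore implies that
\[
p^{w(\theta)}f\;\in\;p^cM(\theta)^d+M\,M(\theta)^{d-1}.
\]
Write $f=\sum_\alpha f_\alpha g^\alpha$, and let $\kappa_\alpha$ be the largest
of $-c$ and those $\sigma_i$ for which $\alpha_i>0$. In terms of coefficients,
the last inclusion reads
\[
\log_p|f_\alpha|+\sum_i\alpha_i\lfloor\sigma_i+\theta\rfloor\;\leq\;
w(\theta)+\lfloor\kappa_\alpha+\theta\rfloor\,.
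\]
Now integrate over $\theta$, using $\int_0^1\lfloor a+\theta\rfloor\,d\theta=a$.
The result is
\[
\log_p|f_\alpha|+\sum_i\alpha_i\sigma_i\;\leq\;w+\kappa_\alpha\,,
\quad\text{where}\quad p^w=\max_sW_s(y)\,.
\]
Suppose that $\|y\|\leq1$, so that $|g_i(y)|\leq p^{\sigma_i}$. Then
$|f_\alpha g^\alpha(y)|$ is at most $p^{w-c}$ if $\kappa_\alpha=-c$, and at
most $p^w|g_i(y)|$ if $\kappa_\alpha=\sigma_i$ with $\alpha_i>0$. Consequently
\begin{equation}\label{bound}
|f(y)|\;\leq\;\max_sW_s(y)\cdot\max(p^{-c},\|y\|)
\quad\text{whenever $\|y\|\leq1$.}
\end{equation}

By Corollary \ref{test}, continuity and homogeneity, it suffices to prove that
\[
|f(y)|\;\leq\;|L_{d,c}|(y)\;=\;
\max\big(p^{-c}W_d(y),W_{d-1}(y),\dots,W_0(y)\big)
\]
when $\|y\|=1$ and $y$ has no zero coordinate. If $\tau_d\leq0$, then
$W_d(y)\leq W_{d-1}(y)$, and the inequality holds because $f\in P_d$. If
$\tau_d>0$, apply \eqref{bound} to $\lambda y$, where $|\lambda|=p^{-\tau_d}$.
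By \eqref{W}, the maximum of $W_s(\lambda y)$ occurs at $s=d$. Cancelling
$|\lambda|^d$ gives
\[
|f(y)|\;\leq\;W_d(y)\max(p^{-c},p^{-\tau_d})\;=\;
\max\big(p^{-c}W_d(y),W_{d-1}(y)\big)\,,
\]
as required.
\end{proof}

\begin{cor}\label{pure}
The homomorphism $\Tor_{i,d}(P)\to\bigoplus_{K\leq G}\Tor_{i,d}(S_K)$ induced by
the $n_K$ is injective, and remains so after reduction modulo any $p^c$.
\end{cor}
\begin{proof}
The case $d=0$ holds because $n_1=1$. Otherwise, suppose that the class of
$z\in Z_i(P_d)$ becomes divisible by $p^c$ for every $K$. Each coefficient of
$z$, with respect to a basis of $\Lambda^iM$, then satisfies the hypothesis of
Proposition \ref{enough}. So $z\in Z_i(L_{d,c})$, and its class is divisible by
$p^c$ by Proposition \ref{cycles}. Injectivity follows by letting $c$ increase.
\end{proof}

\begin{thm}\label{split}
For any finite subgroups $A\leq G<T^n$, the homomorphism
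\[
(\varphi_K)\colon\cH_m(G,A)\longrightarrow\bigoplus_{K\leq G}H^{2n-m}(G/K)
\]
is split injective. Moreover, with $P$ defined over $\bZ$ as in \eqref{defP},
\[
\cH_m(G,A)\;\cong\;\bigoplus_{2d+i=2n-m}\Tor_{i,d}(P)\,.
\]
\end{thm}
\begin{proof}
Take $q=p^c$ in Proposition \ref{ss}. By Corollary \ref{pure}, faithful
flatness, and the universal coefficient sequence, the $E_2$-term of the first
spectral sequence injects into the sum of the others. These collapse, so the
first collapses as well, and $(\varphi_K)$ is injective with coefficients
$\bZ/p^c$. The integral homomorphism is therefore injective modulo every prime
power. Any such homomorphism of finitely generated abelian groups is split
injective.

The collapse also shows that the two sides of the second statement are the
homology groups of complexes whose homology with coefficients $\bZ/p^c$ has the
same order, for all $m$, $p$ and $c$. Both vanish for sufficiently negative $m$.
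By the universal coefficient sequence and induction on $m$, their reductions
modulo $p^c$ have the same order for all $p$ and $c$, so they are isomorphic.
\end{proof}

The transfer shows that $|G|$ annihilates the torsion of $\cH_*(G,A)$. Theorem
\ref{split} and \eqref{periodic} give a bound that is independent of the rank.

\begin{cor}\label{exponent}
The torsion subgroups of $H_*(\bL(G))$ and
$\widetilde H^G_*(S^V;\underline{\bZ})$ are annihilated by the exponent of $G$.
\end{cor}

\section{Homological reassembly}\label{hore}

It remains to identify the visible minors of Lemma \ref{isdet} with exposed
subsets. Points of $U^{(j)}$ are regarded as points of $\varOmega^n$ at which
$h_{j+1},\dots,h_n$ vanish. The following is a form of the usual description of
a tropicalised linear space \cite{spe}.

\begin{lem}\label{trop}
For a generic basis of $M$ and $1\leq j\leq n$, no $x_i$ vanishes in $U^{(j)}$.
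A vector $r$ lies in $\varGamma_j$ if and only if $U^{(j)}$ has a point $y$ for
which $\|y\|\leq1$ and $|y_i|=p^{r_i}$ for all $i$.
\end{lem}
\begin{proof}
The characters of $T^J$ that are trivial on $G$ have index $|G^J|$ in $\bZ^J$.
So $p^{v_G(J)}\bigwedge_{i\in J}x_i$ is a decomposable element of
$\Lambda^{|J|}M$, and is non-zero modulo $p$. If $|J|\leq j$, it remains non-zero
on passing from $M^{(j+1)}/p$ to $M^{(j)}/p$, provided that $h_{j+1}$ avoids a
subspace of dimension $|J|$. Impose these conditions; the first statement
follows.

Choose $a_i\in\varOmega$ with $|a_i|=p^{-r_i}$, and let $M'$ be the
$\cO_\varOmega$-module generated by $h_1,\dots,h_j$ and the $a_ix_i$ in
$U^{(j)}\otimes\varOmega$. The required point exists precisely when every
$a_ix_i$ attains absolute value $1$ on the dual of $M'$; that is, when it is
non-zero modulo the maximal ideal. By Nakayama's lemma, this means that it
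belongs to some $j$-element subset of the generators that is a basis of $M'$.
These are the subsets whose determinant has maximal absolute value. Amongst
those that involve exactly the $a_ix_i$ with $i\in J$, the greatest absolute
value is $p^{v_G(J)-r(J)}$, by the first paragraph. So the condition is that of
Definition \ref{exposed}.
\end{proof}

\begin{lem}\label{count}
For a generic basis, $1\leq d\leq n$ and $c\geq1$,
\[
\len\big(L_{d,c-1}^{(j)}/L_{d,c}^{(j)}\big)\;=\;b(n-d,j,c)\,.
\]
\end{lem}
\begin{proof}
Both sides vanish for $j=0$. Otherwise, present $L=L_{d,c-1}^{(j)}$ by the
family of Lemma \ref{isdet}. Give $i\in[n]$ the weight $p^{-\xi_i}$, and every
other index the weight $1$. These weights are admissible, and the pure minors
have distinct weights, less than those of all mixed minors. Now $L_{d,c}^{(j)}$
is spanned by $pL$ and the mixed minors. So Theorem \ref{visible} shows that
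the visible pure minors form a basis of $L/L_{d,c}^{(j)}$ over $\cO/p$.

Visibility is an open and homogeneous condition on $y$. It may therefore be
tested at points with $\|y\|=1$ and no zero coordinate. Put $r_i=\log_p|y_i|$.
If $I$ and $J$ are complementary in $[n]$, then $|A_I|=|A|/|A^J|$, and
\[
\log_p\big(p^{-\xi(I)}|\mu_I(y)|\big)\;=\;\omega_r(J)+C\,,
\]
where $C$ is independent of $I$. So the weighted absolute value of the pure minor
$u_I$ is $p^{\omega_r(J)+C-(c-1)}$. For $|I|<d$, the greatest weighted absolute
value of the corresponding mixed minors is $p^{\omega_r(J)+C}\|y\|^{d-|I|}$.

If $I$ is visible at such a point, then $r\in\varGamma_j$ by Lemma \ref{trop},
and $r$ exposes the complement of $I$. Conversely, if $r\in\varGamma_j$ exposes
the complement, Lemma \ref{trop} supplies a point with $\|y\|\leq1$, and the same
formulae show that $I$ is visible there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
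For $d\geq1$, Proposition \ref{cycles} identifies
$\nu_c(\Tor_{i,d}(P))$ with the length of $Z_i(L_{d,c-1})/Z_i(L_{d,c})$. This is
zero if $d>n$. Otherwise, Proposition \ref{linear} and Lemma \ref{count} show that
$\beta(n-d,j,c)\geq0$, and that
\begin{equation}\label{torformula}
\nu_c\big(\Tor_{i,d}(P)\big)\;=\;\sum_{j=1}^n\binom{j-1}{i}\,\beta(n-d,j,c)\,.
\end{equation}
Substitute $k=n-d$ and $i=2k-m$, and apply Theorem \ref{split}.
\end{proof}

\begin{exa}
Let $A=G$ be cyclic, and order the coordinates so that the numbers
$a_i=v_G(\{i\})$ are non-increasing. Then $v_G(J)=\max_{i\in J}a_i$ for
non-empty $J$. Every $\Tor_{1,d}(S_K)$ vanishes, so Corollary \ref{pure} and
\eqref{torformula} give $\beta(k,j,c)=0$ for $j\geq2$. The set $\varGamma_1$
consists of the vectors $(a_i-t)$ with $t\geq0$. For $1\leq k<n$ there is one
exposed $k$-subset if $a_{n-k+1}\geq c$, and none otherwise. So the $p$-primary
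part of $H_{2k-1}(\bL(G))$ is $\bZ/p^{\,a_{n-k+1}}$, in agreement with Kawasaki
\cite{kaw}.
\end{exa}

\section{Fake weighted projective spaces}\label{fake}

Let $\chi=(\chi_1,\dots,\chi_n)$ be a vector of positive integers with greatest
common divisor $1$. As in \cite{bfr}, let $T\langle\chi\rangle$ be the image of
$T$ under $t\mapsto(t^{\chi_1},\dots,t^{\chi_n})$, and let
$C_a\langle\chi\rangle$ be the image of $C_a$. Then
$\bP(\chi)=S(V)/T\langle\chi\rangle$. The spaces
\[
X\;=\;\bP(\chi)/G\,,
\]
for finite $G<T^n$, are the complete toric varieties of dimension $n-1$ whose
fans have $n$ rays. They have the rational homology of $\bC P^{n-1}$.

Choose any positive multiple $a$ of $\exp(G)\lcm(\chi)$, and for $c\geq0$ define
\[
G(c)\;=\;G\cdot C_{ap^c}\langle\chi\rangle\,.
\]

\begin{thm}\label{fwps}
For any fake weighted projective space $X$, any prime $p$, and any $c\geq1$,
\[
\nu_c\big(H_m(X)\big)\;=\;
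\sum_{k=1}^{n-1}\,\sum_{j=2}^n\binom{j-2}{2k-2-m}\,\beta(k,j,c)\,,
\]
where $\beta$ is formed with both groups equal to $G(c)$. The torsion of $H_*(X)$
is annihilated by the exponent of $G$.
\end{thm}
\begin{proof}
Every isotropy group of $G\cdot T\langle\chi\rangle$ on $S(V)$ lies in $G(0)$,
and $G(0)$ has index $p^c$ in $G(c)$. So $\bL(G(0))\to X$ is a principal circle
bundle, and $\bL=\bL(G(c))$ is its quotient by $C_{p^c}$. The Euler class of
$\bL\to X$ is therefore divisible by $p^c$, and the Gysin sequences with
coefficients $\bZ/p^c$ and $\bZ/p^{c-1}$ break into short exact sequences.

For any finite complex $Y$, write $\nu(Y)=\sum_m\nu_c(H_m(Y))z^m$. The differences
$\len H_m(Y;\bZ/p^c)-\len H_m(Y;\bZ/p^{c-1})$ have generating function
\[
\sum_m\rank H_m(Y)\,z^m+(1+z)\,\nu(Y)\,.
\]
Its value for $\bL$ is $1+z$ times its value for $X$. Hence
\begin{equation}\label{gysin}
\nu(\bL)\;=\;z+z^3+\dots+z^{2n-3}+(1+z)\,\nu(X)\,.
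\end{equation}
On the other hand, Theorem \ref{main} and \eqref{extreme} give
\begin{equation}\label{series}
\nu(\bL)\;=\;\sum_{k,j}\beta(k,j,c)\,z^{2k-1}(1+z^{-1})^{j-1}.
\end{equation}
Abbreviate $v_{G(c)}$ to $v$. There are no terms with $k=0$, because every
$r\in\varGamma_j$ admits a non-empty $J$ with $v(J)-r(J)\geq0$.

Next, $\beta(k,1,c)=1$ for $1\leq k<n$. Indeed, $\varGamma_1$ consists of the
vectors $r_i=v(\{i\})-t$ with $t\geq0$, and a single $k$-subset $B$ maximises
$\omega_r$ for every $t$. Suppose that $J$ is non-empty and $i\notin J$. The
kernels of the projections of $G(c)$ to $T^J$ and $T^{\{i\}}$ both lie in $G(0)$,
so $v(J\cup\{i\})-v(J)\leq v(\{i\})-c$. At $t=0$, this gives
\[
\omega_r(J\cup\{i\})\;<\;\omega_r(J)-(c-1)\,,
\]
and $B$ is exposed. The terms of \eqref{series} with $j=1$ therefore account for
the odd powers displayed in \eqref{gysin}, and division by $1+z$ yields the
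formula.

Finally, every quotient $G(c)/K$ is an extension of a quotient of $G$ by a cyclic
group, so all its invariant factors but the largest divide $\exp(G)$. Each complex
\eqref{periodic} is the sum of $\bZ$ and a complex on which $a_i$ is null
homotopic, and its homology lies in exterior degree zero. So $\exp(G)$ annihilates
$\Tor_{1,d}(S_K)$, and hence $\Tor_{1,d}(P)$, by Corollary \ref{pure}. If $p^c$
does not divide $\exp(G)$, then \eqref{torformula} forces $\beta(k,j,c)=0$ for all
$j\geq2$, and $\nu(X)=0$.
\end{proof}

\begin{rem}
In the presentation of $X$ by the primitive generators of its rays, the orders
$|G(c)_I|$ for $I\neq[n]$ are the multiplicities of the cones. The exponent of $p$
in $|G(c)|$ may be given any sufficiently large value, by choice of $a$. So
$H_*(X)$ is also determined by multiplicities, as in Corollary \ref{mult}.
\end{rem}

\begin{exa}
Let $G=C_p$ act on $\bC P^{n-1}$ by $n$ distinct characters, and take $a=p$. Then
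$G(c)$ is covered by Example \ref{uniform}, with sequence $(c+1,1,0,\dots,0)$. So
the odd homology of $X$ vanishes, and
\[
H_{2i}(X)\;\cong\;\bZ\oplus(\bZ/p)^{n-1-i}\quad\text{for $1\leq i\leq n-1$.}
\]
If instead $G<C_5^5$ is the kernel of the product of the coordinates, then
$X=\bC P^4/G$ is the ambient space of the mirror quintic. The sequence is
$(c+1,1,1,1,0)$, and the torsion of $H_*(X)$ consists of $\bZ/5$, $(\bZ/5)^3$ and
$(\bZ/5)^3$, in dimensions $4$, $5$ and $6$ respectively.
\end{exa}

The torsion free quotient is more elementary. Since $\bP(\chi)$ is a finite
quotient of $\bC P^{n-1}$, there is an orbit map $\pi\colon\bC P^{n-1}\to X$ for
some finite subgroup $\varTheta$ of the torus $T^n/T$. Let
$q_1\mid\dots\mid q_{n-1}$ be the invariant factors of $\varTheta$, and put
$q_0=1$.

\begin{prop}\label{ring}
For $0\leq k<n$, the image of $\pi^*$ in $H^{2k}(\bC P^{n-1})$ has index
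$q_{n-k}\cdots q_{n-1}$. So $H^*(X)$ modulo torsion is isomorphic to the
cohomology ring of $\bP(q_0,\dots,q_{n-1})$.
\end{prop}
\begin{proof}
Put $d=n-1-k$, and let $\tau\colon H_{2k}(X)\to H_{2k}(\bC P^{n-1})=\bZ$ be the
transfer, so that $\tau\pi_*=|\varTheta|$. If $|I|=d$, then $\tau$ takes the class
of the orbit closure $\{z_i=0:i\in I\}$ to the order of its general isotropy
group. That order is the divisibility of $\bigwedge_{i\in I}e_i$ in $\Lambda^dN$,
where $N$ is the lattice of $X$. By the Smith normal form, the greatest common
divisor of these numbers is $q_1\cdots q_d$.

Conversely, let $D<T^n/T$ be the kernel of the $q_d$th power map. Its orbit map
on $\bC P^{n-1}$ multiplies $H_{2k}$ by $q_d^k$. The composition of that map with
$\tau$ is $|\varTheta\cap D|$ times the homomorphism defined by summing over
$\varTheta/(\varTheta\cap D)$, as for $\psi_K$ in Section \ref{thom}. Since
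$|\varTheta\cap D|=q_1\cdots q_d\,q_d^k$, every value of $\tau$ is divisible by
$q_1\cdots q_d$.

Thus $\tau$ has image $q_1\cdots q_d\,\bZ$, and $\pi_*$ is multiplication by
$q_{d+1}\cdots q_{n-1}$ modulo torsion. Dualising proves the first statement. The
second follows by applying it to $\bP(q_0,\dots,q_{n-1})$, whose cohomology is
torsion free \cite{kaw}.
\end{proof}

The weight vector $(q_0,\dots,q_{n-1})$ is divisive, so its projective space is an
iterated Thom space of line bundles, by \cite{bfr}. Proposition \ref{ring} shows
that such a space accounts for the torsion free quotient of $H^*(X)$, and Theorem
\ref{fwps} supplies the rest of its additive structure.

\begin{thebibliography}{99}

\bibitem{bfr}
A.~Bahri, M.~Franz and N.~Ray,
\emph{Weighted projective spaces and iterated Thom spaces},
Osaka J. Math. \textbf{51} (2014).

\bibitem{bnss}
A.~Bahri, D.~Notbohm, S.~Sarkar and J.~Song,
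\emph{On integral cohomology of certain orbifolds}, arXiv:1711.01748.

\bibitem{bss}
A.~Bahri, S.~Sarkar and J.~Song,
\emph{On the integral cohomology ring of toric orbifolds and singular toric
varieties}, Algebr. Geom. Topol. \textbf{17} (2017), 3779--3810.

\bibitem{bade}
S.~Basu and P.~Dey,
\emph{Equivariant cohomology for cyclic groups}, arXiv:2403.00362.

\bibitem{bri}
M.~Brion,
\emph{Equivariant Chow groups for torus actions},
Transform. Groups \textbf{2} (1997), 225--267.

\bibitem{cohe}
A.~Conca and J.~Herzog,
\emph{Castelnuovo--Mumford regularity of products of ideals},
Collect. Math. \textbf{54} (2003), 137--152.

\bibitem{duha}
D.~Dugger and C.~Hazel,
\emph{The Bredon equivariant cohomology of a point for cyclic groups},
arXiv:2602.18680.

\bibitem{efl}
C.~Eur, A.~Fink and M.~Larson,
\emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem{fimo}
A.~Fink and L.~Moci,
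\emph{Matroids over a ring}, J. Eur. Math. Soc. \textbf{18} (2016), 681--731.

\bibitem{goiw}
O.~Goldman and N.~Iwahori,
\emph{The space of $\mathfrak p$-adic norms},
Acta Math. \textbf{109} (1963), 137--177.

\bibitem{gkm}
M.~Goresky, R.~Kottwitz and R.~MacPherson,
\emph{Equivariant cohomology, Koszul duality, and the localization theorem},
Invent. Math. \textbf{131} (1998), 25--83.

\bibitem{hasc}
M.~Hausmann and S.~Schwede,
\emph{Representation-graded Bredon homology of elementary abelian $2$-groups},
arXiv:2403.05355.

\bibitem{hokr}
J.~Holler and I.~Kriz,
\emph{On the coefficients of $(\bZ/p)^n$-equivariant ordinary cohomology with
coefficients in $\bZ/p$}, arXiv:2002.05284.

\bibitem{hug}
M.~J.~Hughes,
\emph{Quotients of spheres by linear actions of abelian groups},
PhD thesis, Cornell University, 2013.

\bibitem{husw}
M.~J.~Hughes and E.~Swartz,
\emph{Quotients of spheres by linear actions of tori}, arXiv:1205.6387.

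\bibitem{jepa}
D.~Jensen and S.~Payne,
\emph{Tropical independence I: shapes of divisors and a proof of the
Gieseker--Petri theorem}, Algebra Number Theory \textbf{8} (2014), 2043--2066.

\bibitem{jor}
A.~Jordan,
\emph{Homology and cohomology of toric varieties},
PhD thesis, Universit\"at Konstanz, 1998.

\bibitem{kaw}
T.~Kawasaki,
\emph{Cohomology of twisted projective spaces and lens complexes},
Math. Ann. \textbf{206} (1973), 243--248.

\bibitem{skr}
S.~Kriz,
\emph{Notes on equivariant homology with constant coefficients},
Pacific J. Math. \textbf{309} (2020).

\bibitem{kmz}
H.~Kuwata, M.~Masuda and H.~Zeng,
\emph{Torsion in the cohomology of torus orbifolds},
Chin. Ann. Math. Ser. B \textbf{38} (2017), 1247--1268.

\bibitem{lim}
P.~Lima-Filho,
\emph{On the equivariant homotopy of free abelian groups on $G$-spaces and
$G$-spectra}, Math. Z. \textbf{224} (1997), 567--601.

\bibitem{spe}
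D.~Speyer,
\emph{Tropical linear spaces},
SIAM J. Discrete Math. \textbf{22} (2008), 1527--1558.

\bibitem{swa}
E.~Swartz,
\emph{Matroids and quotients of spheres}, Math. Z. \textbf{241} (2002), 247--269.

\bibitem{wil}
S.~J.~Willson,
\emph{The orbit space of a sphere by an action of $Z_{p^s}$},
Proc. Amer. Math. Soc. \textbf{59} (1976), 361--365.

\bibitem{zha}
D.~Zhang,
\emph{Complete $RO$-graded Tambara functor of $H\underline{\bZ}$ for cyclic
groups}, arXiv:2610.37885.

\end{thebibliography}

\end{document}
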